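# Guarded Interaction Trees Modulo Ticks Are Scott Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarded Interaction Trees (GITrees) model higher-order programs with store, control operators and concurrency, but their equality counts silent steps. Finding a coarser equality, analogous to weak bisimilarity of Interaction Trees, was left open. We construct one and determine its quotient.

The two obvious definitions fail. No partial equivalence relation solves the weak bisimulation equation without step indices. The step-indexed relation exists, but it is not transitive, even on pairs related at every index.

We prove that the threefold composite of the step-indexed relation is transitive, and that its quotient is the Scott domain obtained by erasing the later modality from the equation for GITrees. The theorem holds for every mixed-variance system of guarded equations built from function spaces, countable products and countable lifted sums. A function that respects step-indexed similarity is automatically Scott-continuous, every continuous function arises in this way, and guarded fixed points become least fixed points.

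On self-related trees, the resulting equality is the only non-trivial congruence containing the step-indexed relation. It is respected by context-dependent effects and preemptive concurrency, and it preserves fair termination.

## 1 Introduction

Interaction Trees [Xia et al. 2020] owe much of their usefulness to weak bisimilarity, a transitive congruence that ignores finitely many silent steps, or *ticks*. Guarded Interaction Trees [Frumin et al. 2024] extend them to higher-order values and effects, and Stepanenko et al. [2025] add `call/cc`, exceptions, delimited continuations and threads. The price is an intensional equality, under which even a β-redex differs from its reduct. Stepanenko et al. name weaker notions of equality as future work.

The difficulty is shared by guarded domain theory as a whole [Birkedal et al. 2012]. Møgelberg and Paviotti [2019] define a weak bisimilarity for recursive types and prove it sound for contextual equivalence. Giovannini et al. [2025] show that weak bisimilarity cannot be transitive inside the guarded logic, and they design their model of gradual typing around this fact. These results do not say what a guarded recursive type becomes when its ticks are forgotten. Escardó [1999] answered that question for the finite types of PCF, where the extensional collapse of the metric model is Scott's model. His construction does not cover recursive types.

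In this paper we answer the question for recursive types, including those with negative occurrences. For GITrees, the quotient is the least Scott domain satisfying

$$D\;\cong\;\Big(A+[D\to D]+\mathsf{Error}+\sum_i \mathsf{Ins}_i(D)\times[\mathsf{Outs}_i(D)\to D]\Big)_\bot .$$

Neither the trees nor the relation by which we divide them mention an order or a continuity condition.

**Overview of the development and its main difficulties.** An extensional collapse is normally defined by induction on types. On GITrees its defining equation has no solution, by a form of Russell's paradox (Section 3). We therefore start from the step-indexed relation $\lesssim$ in the style of Appel and McAllester [2001].

This relation quantifies over all arguments, including those that count ticks and those that inspect infinitely many values in one step. Such arguments destroy transitivity, and the proof has to accommodate them.

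We first read finite pieces of information off arbitrary trees and write such information back as trees (Section 4.2). We then construct a map $W$, bisimilar to the identity, that slows a tree down until its first $n$ steps depend on only finitely many pieces (Section 4.3). This map yields both transitivity and continuity.

**Summary of contributions.** We prove:

- two obstacles to the direct definitions of weak bisimilarity (Theorems 3.1 and 3.4);
- the collapse of guarded domain equations onto their classical solutions (Theorem 4.1);
- congruence, extensionality, fixed-point induction, coinduction and uniqueness for the resulting equality (Section 5);
- a classification of tick-insensitive reifiers, and invariance of concurrent behaviour, including fair termination (Section 6).

The proofs use classical set theory and have not been mechanized.

## 2 Guarded Interaction Trees and Guarded Systems

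In this section we recall the model in which GITrees live and fix the class of equations that we treat.

**Ordered families of equivalences.** A *c.o.f.e.* is a set with a decreasing sequence of equivalence relations $=_n$ such that $=_0$ is total, their intersection is equality, and Cauchy sequences converge. (Iris numbers these relations one lower.) A map is *non-expansive* if it preserves every $=_n$, and *contractive* if it sends $=_n$ into $=_{n+1}$. A contractive endomap of an inhabited c.o.f.e. has a unique fixed point.

Products and spaces $X\to Y$ of non-expansive maps carry the pointwise relations. In a sum, $=_n$ requires equal tags when $n\ge1$. The space $\blacktriangleright X$ has elements $\mathsf{next}\,x$, with $\mathsf{next}\,x=_{n+1}\mathsf{next}\,x'$ iff $x=_nx'$.

The lifting $LY\cong Y+\blacktriangleright LY$ has elements $\mathsf{Tick}^m y$, and one element $\bot$ that ticks forever. Two elements are $n$-equal iff both start with $n$ ticks, or they are $\mathsf{Tick}^my$ and $\mathsf{Tick}^my'$ with $m<n$ and $y=_{n-m}y'$. We write $\alpha\Downarrow y$ if $\alpha=\mathsf{Tick}^my$ for some $m$.

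**Definition 2.1.** A *guarded system* is a set of *sorts*, each defined by one equation of the form

$$s=L\sum_{i\in I}t_i,\qquad s=\prod_{i\in I}t_i,\qquad s=t\to u,\qquad\text{or}\qquad s=\blacktriangleright t,$$

with $I\subseteq\mathbb N$. The sorts on the right are the *components* of $s$. Every infinite path that moves from sorts to their components must meet a $\blacktriangleright$-sort.

Such equations are solved in inhabited c.o.f.e.s by the standard construction [Birkedal et al. 2010]. We fix a solution $(X_s)_s$ and leave its isomorphisms implicit. We freely add sorts defined from existing ones. We treat $\blacktriangleright t$ notationally as a product with the single index $0$, so that $(\mathsf{next}\,x)_0=x$.

A *data type* is an unlifted countable sum $\sum_iX_{s_i}$. Data types include the countable sets and are closed under finite products, lists, options and finite maps with countable key set.

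**Guarded Interaction Trees.** GITrees solve

$$\mathsf{IT}\cong A+\blacktriangleright(\mathsf{IT}\to\mathsf{IT})+\mathsf{Error}+\blacktriangleright\mathsf{IT}+\sum_i\mathsf{Ins}_i(\mathsf{IT})\times(\mathsf{Outs}_i(\mathsf{IT})\to\blacktriangleright\mathsf{IT}),$$

with constructors $\mathsf{Ret},\mathsf{Fun},\mathsf{Err},\mathsf{Tau},\mathsf{Vis}_i$ and $\mathsf{Tick}=\mathsf{Tau}\circ\mathsf{next}$. The *values* are the trees $\mathsf{Ret}\,a$ and $\mathsf{Fun}\,g$. Strict application satisfies $\mathsf{Fun}(\mathsf{next}\,f)\bullet v=\mathsf{Tick}(f\,v)$ for values $v$.

We assume that $A\supseteq\mathbb N$, $\mathsf{Error}$ and the set of operations are countable. We also assume that the arities are data types in which $\mathsf{IT}$ occurs only under $\blacktriangleright$. This covers every signature of Stepanenko et al., for example $\mathsf{Ins}_{\mathtt{callcc}}=(\blacktriangleright\mathsf{IT}\to\blacktriangleright\mathsf{IT})\to\blacktriangleright\mathsf{IT}$.

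A function out of a sum is a tuple of functions. Hence $\mathsf{IT}$ is a sort of the form $L\sum t_i$ in a guarded system. The model of recursive types of Møgelberg and Paviotti is another guarded system.

**Guarded induction and definitions.** By *guarded induction* we mean induction on $n$, and then on the component relation at sorts other than $\blacktriangleright$-sorts, which is well founded.

We define families of maps by one clause per sort. Each clause is non-expansive in the maps at the components, and contractive at $\blacktriangleright$-sorts. Such clauses have a unique solution. Indeed, the maps at the $\blacktriangleright$-sorts determine the others by well-founded recursion, and the remaining equations are contractive.

For example, the *delay* $\delta:X_s\to X_s$ is $\mathsf{Tick}$ at lifted sums, and elsewhere satisfies $(\delta x)_i=\delta(x_i)$ and $\delta f=\delta\circ f$. It is contractive by guarded induction. We write $\bot$ for its fixed point.

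## 3 Weak Similarity and Its Limits

In this section we examine the two direct ways of ignoring ticks. Write $\mathsf{ok}=\mathsf{Ret}\,0$.

### 3.1 The Unindexed Equation

**Theorem 3.1.** No partial equivalence relation $\sim$ on $\mathsf{IT}$ satisfies all of the following:

1. $\mathsf{Tick}\,\alpha\sim\beta$ iff $\alpha\sim\beta$;
2. $\mathsf{ok}\sim\mathsf{ok}$ and $\mathsf{ok}\not\sim\bot$;
3. $\mathsf{Fun}(\mathsf{next}\,f)\sim\mathsf{Fun}(\mathsf{next}\,g)$ iff $f\alpha\sim g\beta$ whenever $\alpha\sim\beta$.

The same holds if $\alpha$ and $\beta$ in (3) range over values only.

*Proof.* Let $\mathsf{diff}(\alpha,\beta)$ be $\bot$ if $\alpha=\beta$, and otherwise $\mathsf{Tick}^m\mathsf{ok}$ for the greatest $m$ with $\alpha=_m\beta$. This map is non-expansive. So there is a tree $\rho=\mathsf{Fun}(\mathsf{next}\,f)$ with $f=\mathsf{diff}(-,\rho)$.

Suppose $\rho\sim\rho$. Then $\rho'=\mathsf{Fun}(\mathsf{next}(\mathsf{Tick}\circ f))$ satisfies $\rho'\sim\rho$ by (1) and (3). Also $\rho'\ne\rho$, because $f\,\mathsf{ok}=\mathsf{ok}$. Thus $\mathsf{Tick}^m\mathsf{ok}=f\rho'\sim f\rho=\bot$ for some $m$, contradicting (1) and (2).

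Hence $\rho\not\sim\rho$, so $\rho$ is related to nothing. Whenever $\alpha\sim\beta$, both $f\alpha$ and $f\beta$ therefore converge to $\mathsf{ok}$, and they are related. Now (3) gives $\rho\sim\rho$, a contradiction. ∎

### 3.2 The Step-Indexed Relation

It will be useful to let the right-hand side of the relation vary. A *structure* is a family of sets $Y_s$ equipped with:

- a partial function $y\Downarrow\mathsf{in}_i\,y'$ at lifted sums;
- projections $y_i$ at products and $\blacktriangleright$-sorts;
- an application operation at function sorts.

The family $X$ is a structure, and is the one intended unless we say otherwise.

**Definition 3.2.** For $x\in X_s$ and $y\in Y_s$, the relation $x\lesssim_0y$ always holds. For $n\ge1$, the relation $x\lesssim_ny$ means:

| Sort | Condition |
|---|---|
| $L\sum t_i$ | if $x=\mathsf{Tick}^m\mathsf{in}_i\,x'$ with $m<n$, then $y\Downarrow\mathsf{in}_i\,y'$ with $x'\lesssim_{n-m}y'$ |
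| $\prod t_i$ | $x_i\lesssim_ny_i$ for all $i$ |
| $\blacktriangleright t$ | $x_0\lesssim_{n-1}y_0$ |
| $t\to u$ | $x\,v\lesssim_my\,w$ whenever $m\le n$ and $v\lesssim_mw$ |

We write $x\lesssim y$ if $x\lesssim_ny$ for all $n$, and $x\approx y$ if $x\lesssim y$ and $y\lesssim x$. An element is *insensitive* if $x\lesssim x$.

These are the clauses of a guarded recursive Iris predicate whose second argument is discrete. Thus $\lesssim$ is the relation that one establishes by Löb induction.

**Lemma 3.3.** For every structure:

1. ${\lesssim_{n+1}}\subseteq{\lesssim_n}$, and $x'=_nx\lesssim_ny$ implies $x'\lesssim_ny$.
2. $x\lesssim_ny$ implies $\delta x\lesssim_{n+1}y$. Hence $\bot\lesssim y$, and $\delta^mx\lesssim_ny$ for all $x,y$ and $m\ge n$.
3. For $y\in X_s$, $x\lesssim_ny$ implies $x\lesssim_n\delta y$.

*Proof.* Each part is a guarded induction that unfolds the definition. The one case with a shift of index is (2) at function sorts. Let $f\lesssim_ng$ and $v\lesssim_mw$ with $1\le m\le n+1$. Then $v\lesssim_{m-1}w$, so $fv\lesssim_{m-1}gw$, and $\delta(fv)\lesssim_mgw$ by induction. ∎

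One might hope that quantifying over all indices restores transitivity. It does not.

**Theorem 3.4.** There are insensitive trees $M\approx\alpha\approx\beta\approx N$ with $M\not\lesssim N$. Moreover, $M$ and $N$ are definable in the guarded λ-calculus of Section 5.1.

We prove this in Section 5.3, using the theorem that repairs the failure.

## 4 The Collapse Theorem

Let $(D_s)_s$ be the least solution in Scott domains of the given system, with $\blacktriangleright$ erased, $L$ read as lifting, and $\to$ read as the continuous function space. On $X_s$ define

$${\sqsubseteq}\;=\;{\lesssim}\circ{\lesssim},\qquad\qquad{\simeq}\;=\;{\approx}\circ{\approx}\circ{\approx}.$$

**Theorem 4.1 (Collapse).** There are maps $⟦-⟧:X_s\to D_s$ and $W:X_s\to X_s$ with the following properties.

1. The relation $\sqsubseteq$ is transitive. For insensitive $x$ and $y$,
$$x\sqsubseteq y\iff⟦x⟧\le⟦y⟧\iff Wx\lesssim y.$$
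2. We have $x\simeq y$ iff $⟦x⟧=⟦y⟧$ and each of $x,y$ is $\approx$-related to some element. Thus $\simeq$ is a partial equivalence relation, and it is the transitive closure of $\approx$.
3. Every element of $D_s$ is $⟦x⟧$ for some insensitive $x$. Hence $X_s/{\simeq}\;\cong D_s$.
4. If $f\in X_{t\to u}$ and $x\in X_t$ are insensitive, then $⟦f\,x⟧=⟦f⟧(⟦x⟧)$.

In particular, insensitive maps $X_t\to X_u$ modulo $\simeq$ correspond bijectively, and compatibly with composition, to continuous maps $D_t\to D_u$.

### 4.1 The Classical Solution

We present $D_s$ by information systems. *Tokens* are generated inductively, together with a symmetric, irreflexive *conflict* relation $\#$. A set of tokens is *consistent* if no two of its members conflict.

- At $\prod t_i$ and at $\blacktriangleright t_0$, the tokens are $\langle i,a\rangle$, for $a$ a token of $t_i$. The conflicts are $\langle i,a\rangle\,\#\,\langle i,b\rangle$ for $a\,\#\,b$.
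- At $L\sum t_i$ we have the same tokens and conflicts, and also tokens $\langle i\rangle$. In addition, tokens with different tags $i$ conflict.
- At $t\to u$, the tokens are $\langle U,b\rangle$, for $U$ a finite consistent set of tokens of $t$ and $b$ a token of $u$. We put $\langle U,b\rangle\,\#\,\langle U',b'\rangle$ iff $U\cup U'$ is consistent and $b\,\#\,b'$.

The *height* of a token is its nesting depth. For sets of tokens, write

$$V/i=\{a\mid\langle i,a\rangle\in V\},\qquad i*V=\{\langle i,a\rangle\mid a\in V\},$$
$$\Phi\cdot V=\{b\mid\langle U,b\rangle\in\Phi\text{ for some }U\subseteq V\}.$$

Entailment from a finite consistent set $V$ is defined by recursion on the greatest height involved:

- $V\vdash\langle i\rangle$ iff $V$ contains a token with tag $i$;
- $V\vdash\langle i,a\rangle$ iff $V/i\vdash a$;
- $V\vdash\langle U,b\rangle$ iff $\{b'\mid\langle U',b'\rangle\in V\text{ and }U\text{ entails every member of }U'\}\vdash b$.

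Let $D_s$ consist of the consistent, entailment-closed sets, ordered by inclusion. Let $\widehat U$ be the least element containing a finite consistent set $U$.

We use the following standard facts [Scott 1982; Larsen and Winskel 1991; Schwichtenberg and Wainer 2012, §6.1]. Each $D_s$ is a Scott domain. The operations $d/i$ and $d\cdot e$ exhibit it as the lifted sum, product or continuous function space of its components. Since tokens are generated inductively, $(D_s)_s$ is the least solution, that is, the inverse-limit solution. Finally,

$$d\cdot\widehat U=\{b\mid\langle U,b\rangle\in d\}.\tag{†}$$

The family $D$ is a structure, with $d_i=d/i$, application $d\cdot e$, and $d\Downarrow\mathsf{in}_i(d/i)$ when $\langle i\rangle\in d$.

**Satisfaction.** In any structure, define $y\models a$ by recursion on $a$. We write $y\models V$ when $y$ satisfies every member of $V$.

- At lifted sums, $y\models\langle i\rangle$ iff $y\Downarrow\mathsf{in}_i\,y'$ for some $y'$. We have $y\models\langle i,a\rangle$ iff moreover $y'\models a$.
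- At products and $\blacktriangleright$-sorts, $y\models\langle i,a\rangle$ iff $y_i\models a$.
- At function sorts, $g\models\langle U,b\rangle$ iff $g\,y\models b$ for **every** $y\models U$.

Define $⟦y⟧=\{a\mid y\models a\}$. In the structure $D$ we have $⟦d⟧=d$, by induction on tokens and (†).

**Lemma 4.2.** If $y\models V$ and $V\vdash a$, then $y\models a$.

*Proof.* We use induction on the greatest height involved. Only $a=\langle U,b\rangle$ needs comment. Let $z\models U$. If $\langle U',b'\rangle\in V$ and $U$ entails every member of $U'$, then $z\models U'$ by induction, so $y\,z\models b'$. These tokens $b'$ together entail $b$, so $y\,z\models b$ by induction. ∎

### 4.2 Reading and Writing Tokens

A *chain* $C$ is a sequence $\emptyset=C_0\subseteq C_1\subseteq\cdots$ of sets of tokens, with union $C_\infty$. The sets need not be finite or consistent. Chains form a c.o.f.e. in which $C=_nC'$ iff $C_k=C'_k$ for all $k\le n$. The operations $C/i$ and $C\cdot C'$ act levelwise. We write $\overline V$ for the chain $\emptyset,V,V,\dots$

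We define, simultaneously, non-expansive maps $P$ from $X_s$ to chains and $R$ from chains to $X_s$. Informally, $P(x)_n$ is what $x$ reveals within $n$ steps, and $R(C)$ behaves as $C$ prescribes. For $n\ge1$:

| Sort | $P(x)_n$ | $R(C)$ |
|---|---|---|
| $L\sum t_i$ | $\{\langle i\rangle\}\cup i*P(x')_{n-m}$ if $x=\mathsf{Tick}^m\mathsf{in}_i\,x'$ with $m<n$, and otherwise $\emptyset$ | $\mathsf{Tick}^m\mathsf{in}_i\,R(C/i)$ |
| $\prod t_i$ | $\bigcup_i i*P(x_i)_n$ | $(R(C/i))_i$ |
| $\blacktriangleright t$ | $0*P(x_0)_{n-1}$ | $\mathsf{next}\,R(C/0)$ |
| $t\to u$ | $\{\langle U,b\rangle : b\in P(x(R\,\overline U))_n\}$ | $\lambda z.\,R(C\cdot P(z))$ |

In the first clause for $R$, the number $m$ is least with $C_{m+1}\ne\emptyset$, and $i$ is the least tag occurring in $C_{m+1}$. If $C_\infty=\emptyset$, that clause gives $\bot$. All clauses are non-expansive and those at $\blacktriangleright$ are contractive, so the definition is legitimate.

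**Lemma 4.3.** Let $y$ belong to any structure.

1. If $x\lesssim_ny$, then $y\models P(x)_n$.
2. If $y\models C_n$, then $R(C)\lesssim_ny$.

*Proof.* We prove both parts by guarded induction. The case $n=0$ is trivial. Products and $\blacktriangleright$-sorts follow componentwise, using $C_{n-1}\subseteq C_n$ for the latter.

*Lifted sums.* For (1), suppose $x=\mathsf{Tick}^m\mathsf{in}_i\,x'$ with $m<n$. Then $y\Downarrow\mathsf{in}_i\,y'$ with $x'\lesssim_{n-m}y'$, and $y'\models P(x')_{n-m}$ by induction.

For (2), suppose $R(C)=\mathsf{Tick}^m\mathsf{in}_i\,R(C/i)$ with $m<n$. Then $C_n$ contains a token with tag $i$. So $y\Downarrow\mathsf{in}_i\,y'$ with $y'\models(C/i)_{n-m}$, and $R(C/i)\lesssim_{n-m}y'$ by induction.

*Functions.* For (1), let $\langle U,b\rangle\in P(x)_n$ and $w\models U$. By (2) at $t$, we have $R\,\overline U\lesssim_nw$. Hence $x(R\,\overline U)\lesssim_ny\,w$, and $y\,w\models b$ by (1) at $u$.

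For (2), let $v\lesssim_mw$ with $m\le n$. By (1) at $t$, we have $w\models P(v)_m$. Hence $y\,w\models(C\cdot P(v))_m$, and $R(C)\,v\lesssim_my\,w$ by (2) at $u$. ∎

A function that counts ticks can reveal conflicting tokens. The next lemma shows that such conflicts never involve a token that the function satisfies.

**Lemma 4.4.** Let $a$ be a token of $s$, let $y\in X_s$, and let $C$ be a chain.

1. If $a\in C_\infty$ and $a$ conflicts with no member of $C_\infty$, then $R(C)\models a$.
2. If $y\models a$, then $a\in P(y)_\infty$.
3. If $y\models a$, then $a$ conflicts with no member of $P(y)_\infty$.

*Proof.* We use simultaneous induction on the height of $a$. Products and $\blacktriangleright$-sorts follow componentwise.

At a lifted sum, let $i$ be the tag of $a$. In (1), all tokens of $C_\infty$ have tag $i$, so $R(C)\Downarrow\mathsf{in}_i\,R(C/i)$. In (2) and (3), we have $y\Downarrow\mathsf{in}_i\,y'$ and $P(y)_\infty=\{\langle i\rangle\}\cup i*P(y')_\infty$. This settles $a=\langle i\rangle$, and the induction hypothesis settles $a=\langle i,a'\rangle$.

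Now let $a=\langle U,b\rangle$.

(1) Let $w\models U$ and put $E=C\cdot P(w)$. By (2) for the finitely many tokens of $U$, we have $b\in E_\infty$. Any $b'\in E_\infty$ comes from some $\langle U',b'\rangle\in C_\infty$ with $U'\subseteq P(w)_\infty$. By (3) for the tokens of $U$, the set $U\cup U'$ is consistent. Since $a$ does not conflict with $\langle U',b'\rangle$, the token $b$ does not conflict with $b'$. By (1) for $b$, we get $R(C)\,w=R(E)\models b$.

(2) By (1) for the tokens of $U$, we have $R\,\overline U\models U$. Hence $y(R\,\overline U)\models b$, and (2) for $b$ gives $a\in P(y)_\infty$.

(3) Let $\langle U',b'\rangle\in P(y)_n$ with $U\cup U'$ consistent. Let $E$ be the chain that equals $U'$ at levels $1,\dots,n$ and $U\cup U'$ afterwards, and put $w=R(E)$. Then $w=_nR\,\overline{U'}$, so $b'\in P(y\,w)_n$ by non-expansiveness. Also $w\models U$ by (1), so $y\,w\models b$. By (3) for $b$, the tokens $b$ and $b'$ do not conflict. ∎

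**Corollary 4.5.**

1. For every $x\in X_s$, we have $⟦x⟧\in D_s$.
2. If $x\lesssim y$, with $y$ in any structure, then $⟦x⟧\subseteq P(x)_\infty\subseteq⟦y⟧$.
3. For $d\in D_s$, the element $R\,\overline d$ is insensitive, $R\,\overline d\lesssim d$, and $⟦R\,\overline d⟧=d$.

*Proof.* (1) Consistency follows from Lemma 4.4(2, 3), and closure from Lemma 4.2.

(2) Combine Lemmas 4.4(2) and 4.3(1).

(3) By Lemma 4.4(1), $R\,\overline d\models d$. Lemma 4.3(2), applied in $X$ and in $D$, gives $R\,\overline d\lesssim R\,\overline d$ and $R\,\overline d\lesssim d$. The latter and (2) give $⟦R\,\overline d⟧\subseteq d$. ∎

### 4.3 Slowing Down

We now delay each tag and each coordinate in proportion to its number. This is the only place where countability is used. Define $W$ by

$$W(\mathsf{Tick}^m\mathsf{in}_i\,x)=\mathsf{Tick}^{m+i}\,\mathsf{in}_i(Wx),\qquad W\bot=\bot$$

at lifted sums, and by

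$$(Wx)_i=\delta^i(Wx_i),\qquad W(\mathsf{next}\,x)=\mathsf{next}(Wx),\qquad Wf=W\circ f\circ W$$

at products, $\blacktriangleright$-sorts and function sorts respectively.

**Lemma 4.6.** If $x\lesssim_ny$, then $Wx\lesssim_ny$ and $x\lesssim_nWy$.

*Proof.* We use guarded induction. At lifted sums, products and $\blacktriangleright$-sorts, combine the induction hypothesis with Lemma 3.3.

At function sorts, let $v\lesssim_mw$ with $m\le n$. Then $Wv\lesssim_mw$, so $x(Wv)\lesssim_my\,w$, and so $W(x(Wv))\lesssim_my\,w$. Likewise $v\lesssim_mWw$ gives $x\,v\lesssim_mW(y(Ww))$. ∎

Define sets of tokens $K_{s,n}$ by $K_{s,0}=\emptyset$ and, for $n\ge1$:

| Sort $s$ | $K_{s,n}$ |
|---|---|
| $L\sum t_i$ | $\bigcup_{i\in I,\,i<n}\big(\{\langle i\rangle\}\cup i*K_{t_i,n}\big)$ |
| $\prod t_i$ | $\bigcup_{i\in I,\,i<n}i*K_{t_i,n}$ |
| $\blacktriangleright t$ | $0*K_{t,n-1}$ |
| $t\to u$ | all tokens $\langle U,b\rangle$ with $U\subseteq K_{t,n}$ and $b\in K_{u,n}$ |

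By guarded induction, these sets are finite and increase with $n$. For $x\in X_s$ put

$$\chi_n(x)=\{a\in K_{s,n}\mid z\models a\text{ for every }z\in X_s\text{ with }x\lesssim_nz\}.$$

**Lemma 4.7 (Finite information).** If $y\models\chi_n(x)$, then $Wx\lesssim_ny$. Consequently, if $x\lesssim z$ and $⟦z⟧\subseteq⟦y⟧$, then $Wx\lesssim y$.

*Proof.* We use guarded induction, with $n\ge1$.

*Lifted sums.* There is something to prove only if $x=\mathsf{Tick}^m\mathsf{in}_i\,x'$ with $m+i<n$. Then $\chi_n(x)$ includes $\{\langle i\rangle\}\cup i*\chi_{n-m}(x')$. So $y\Downarrow\mathsf{in}_i\,y'$ with $y'\models\chi_{n-m}(x')$. By induction $Wx'\lesssim_{n-m}y'$, and hence $Wx'\lesssim_{n-m-i}y'$.

*Products.* For $i\ge n$, Lemma 3.3(2) gives $\delta^i(Wx_i)\lesssim_ny_i$. For $i<n$ we have $i*\chi_n(x_i)\subseteq\chi_n(x)$. So $Wx_i\lesssim_ny_i$ by induction, and Lemma 3.3 adds the delay.

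*Later.* We have $0*\chi_{n-1}(x_0)\subseteq\chi_n(x)$, and the induction hypothesis applies.

*Functions.* Let $v\lesssim_mw$ with $m\le n$, and put $U=\chi_m(v)$. Then $w\models U$, so $U$ is consistent by Corollary 4.5(1).

Let $b\in\chi_m(x(Wv))$. We claim that $\langle U,b\rangle\in\chi_n(x)$. This token lies in $K_{s,n}$. Suppose $x\lesssim_nz$ and $w'\models U$. By induction $Wv\lesssim_mw'$, so $x(Wv)\lesssim_mz\,w'$, and so $z\,w'\models b$. This proves the claim.

It follows that $y\,w\models\chi_m(x(Wv))$. By induction, $W(x(Wv))\lesssim_my\,w$, as required.

For the last assertion, note that $\chi_n(x)\subseteq⟦z⟧$ for every $n$. ∎

*Proof of Theorem 4.1.* (1) Suppose $x\lesssim z\lesssim z'\lesssim y$. Then $x\lesssim Wz$ by Lemma 4.6. Also $⟦z'⟧\subseteq⟦y⟧$, so $Wz\lesssim y$ by Lemma 4.7. Thus three steps of $\lesssim$ can always be shortened to two, and $\sqsubseteq$ is transitive.

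Let $x$ and $y$ be insensitive. If $x\sqsubseteq y$, then $⟦x⟧\subseteq⟦y⟧$ by Corollary 4.5(2). This gives $Wx\lesssim y$ by Lemma 4.7. That in turn gives $x\lesssim Wx\lesssim y$.

(2) The forward direction is Corollary 4.5(2). Conversely, let $x\approx x'$, $y\approx y'$ and $⟦x⟧=⟦y⟧$. By Lemma 4.6, $x\approx Wx'$ and $y\approx Wy'$. Now $x'\lesssim x$ and $⟦x⟧=⟦Wy'⟧$, so $Wx'\lesssim Wy'$ by Lemma 4.7. By symmetry,

$$x\approx Wx'\approx Wy'\approx y.$$

(3) This is Corollary 4.5(3).

(4) The inclusion $⟦f⟧\cdot⟦x⟧\subseteq⟦f\,x⟧$ holds by the definition of satisfaction.

Conversely, let $b\in⟦f\,x⟧$. Since $f\,x\lesssim f(Wx)$, we have $f(Wx)\models b$. By Lemma 4.4(2), $b\in P(f(Wx))_n$ for some $n$. Put $U=\chi_n(x)$, which is a finite subset of $⟦x⟧$.

For any $y\models U$, Lemma 4.7 gives $Wx\lesssim_ny$. Hence $f(Wx)\lesssim_nf\,y$, and $f\,y\models b$ by Lemma 4.3(1). So $\langle U,b\rangle\in⟦f⟧$, and $b\in⟦f⟧\cdot⟦x⟧$. ∎

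## 5 Reasoning Modulo Ticks

In this section we show that denotations of programs are insensitive, and we derive proof principles for $\simeq$.

### 5.1 Programs

Consider the λ-calculus whose types are the sorts. It has $I$-indexed tuples, projections, and the constants

$$\mathsf{next}:s\to\blacktriangleright s,\qquad\circledast:\blacktriangleright(s\to t)\to\blacktriangleright s\to\blacktriangleright t,$$
$$\theta:\blacktriangleright s\to s,\qquad\mathsf{fix}:(\blacktriangleright s\to s)\to s.$$

For $s=L\sum t_i$ it also has $\mathsf{in}_i:t_i\to s$ and $\mathsf{case}:s\to\prod_i(t_i\to u)\to u$.

A closed term $e$ has a guarded interpretation $e^g\in X_s$, determined by

$$\mathsf{next}\,f\circledast\mathsf{next}\,x=\mathsf{next}(f\,x),\qquad\theta(\mathsf{next}\,x)=\delta x,\qquad\mathsf{fix}\,f=f(\mathsf{next}(\mathsf{fix}\,f)),$$
$$\mathsf{case}\,(\mathsf{Tick}^m\mathsf{in}_i\,x)\,h=\delta^m(h_i\,x),\qquad\mathsf{case}\,\bot\,h=\bot.$$

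It also has a classical interpretation $e^c\in D_s$. There $\mathsf{next}$ and $\theta$ are identities, $\circledast$ is application, $\mathsf{case}$ is strict case analysis, and $\mathsf{fix}$ is the least fixed point.

On GITrees, $\theta$ is $\mathsf{Tau}$. The sequencing combinator $\mathsf{get\_val}(-,f)$ is $\mathsf{fix}(\lambda g\,\alpha.\,\mathsf{case}\,\alpha\,h)$. Here $h$ sends a value $v$ to $f\,v$, keeps errors, and sends $\mathsf{Vis}_i(x,k)$ to $\mathsf{Vis}_i(x,\lambda y.\,g\circledast k\,y)$. Application, conditionals, arithmetic and the effect wrappers are defined in the same way. Hence the program denotations of Stepanenko et al. all have the form $e^g$.

**Lemma 5.1 (Fundamental lemma).** For every closed term $e$, we have $e^g\lesssim e^g$, $e^g\lesssim e^c$ and $e^g\models e^c$. Hence $e^g$ is insensitive and $⟦e^g⟧=e^c$.

*Proof.* All three relations are logical. For the third, Lemma 4.2 shows that $g\models d$ iff $g\,y\models d\cdot d'$ whenever $d'\in D_t$ and $y\models d'$. By the usual induction on terms, it suffices to check the constants. The cases $\mathsf{in}_i$, $\mathsf{next}$ and $\circledast$ are immediate.

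We treat the first two relations together, reading $\delta$ as the identity in $D$.

- The case of $\theta$ is Lemma 3.3(2, 3).
- For $\mathsf{case}$, let $\alpha\lesssim_n\beta$ and $h\lesssim_nh'$. If $\alpha$ starts with $n$ ticks, use Lemma 3.3(2). Otherwise $\alpha=\mathsf{Tick}^m\mathsf{in}_i\,x$ and $\beta\Downarrow\mathsf{in}_i\,y$ with $h_i\,x\lesssim_{n-m}h'_i\,y$. Lemma 3.3(2, 3) adds the delays.
- For $\mathsf{fix}$, let $f\lesssim_ng$. Unfolding both sides once gives $\mathsf{fix}\,f\lesssim_m\mathsf{fix}\,g$, by induction on $m\le n$.

For the third relation, $\delta$ preserves satisfaction, by induction on tokens. This handles $\theta$ and $\mathsf{case}$. If $g\models d$, then $\mathsf{fix}\,g$ satisfies every finite iterate of $d$ on $\emptyset$, and hence their union.

The final equation follows from Corollary 4.5(2). ∎

### 5.2 Proof Principles

A family $B$ of relations on insensitive elements is a *simulation* if $x\mathrel By$ implies the following.

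- At lifted sums, if $x\Downarrow\mathsf{in}_i\,x'$ then $y\Downarrow\mathsf{in}_i\,y'$ with $x'\mathrel By'$.
- At products and $\blacktriangleright$-sorts, $x_i\mathrel By_i$ for all $i$.
- At function sorts, $x\,z\mathrel By\,z$ for every insensitive $z$.

**Theorem 5.2.** The following hold for insensitive elements.

1. *(Congruence.)* We have $\delta x\simeq x$. If $f\simeq g$ and $x\simeq y$, then $f\,x\simeq g\,y$.
2. *(Extensionality.)* If $f\,x\simeq g\,x$ for all insensitive $x$, then $f\simeq g$.
3. *(Fixed-point induction.)* $⟦\mathsf{fix}\,f⟧$ is the least fixed point of $⟦f⟧$. In particular, $f(\mathsf{next}\,x)\sqsubseteq x$ implies $\mathsf{fix}\,f\sqsubseteq x$.
4. *(Coinduction.)* The relation $\sqsubseteq$ is the largest simulation.

*Proof.* Parts (1)–(3) follow from Lemma 3.3, Theorem 4.1 and Lemma 5.1.

For (4), components of insensitive elements are insensitive, so $\sqsubseteq$ is a simulation by Theorem 4.1. Conversely, let $B$ be a simulation. We show by induction on $a$ that $x\mathrel By$ and $x\models a$ imply $y\models a$.

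Only $a=\langle U,b\rangle$ is not immediate. Choose an insensitive $z$ with $⟦z⟧=\widehat U$. Then $x\,z\models b$, so $y\,z\models b$ by induction. Thus $b\in⟦y⟧\cdot\widehat U$, and (†) gives $y\models a$. ∎

So the equation of Theorem 3.1 does hold for $\simeq$ when all trees in it are insensitive. The β-law $\mathsf{Fun}(\mathsf{next}\,f)\bullet v\simeq f\,v$ also holds, and it may be used under binders and fixed points.

The next theorem shows that the choice of $\simeq$ is forced.

**Theorem 5.3 (Uniqueness).** Let $\sim$ be an equivalence relation on the insensitive elements of $X_s$. Suppose that it contains $\approx$ on these elements and is preserved by every insensitive map $X_s\to X_s$. Then $\sim$ is either $\simeq$ or the total relation.

*Proof.* If $x\simeq y$ are insensitive, then $x\approx Wx\approx Wy\approx y$ is a chain of insensitive elements. Hence $x\sim y$.

Suppose $x\sim y$ but $x\not\simeq y$, say with $a\in⟦x⟧\setminus⟦y⟧$. Let $z$ be insensitive. The function sending $d$ to $⟦z⟧$ if $a\in d$, and to $\emptyset$ otherwise, is continuous. So it is $⟦f⟧$ for some insensitive $f$. Then $z\simeq f\,x\sim f\,y\simeq\bot$. As $z$ was arbitrary, $\sim$ is total. ∎

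### 5.3 One Step Is Not Enough

*Proof of Theorem 3.4.* Let $|\alpha|\le\infty$ be the number of leading ticks of $\alpha$. Using $\mathsf{case}$, define $\mathsf{halt}(\alpha)=\mathsf{Tick}^{|\alpha|}\mathsf{ok}$, which is $\bot$ if $\alpha=\bot$.

For a sequence of trees $h=(h_a)_{a\in\mathbb N}$, let $\mathsf{tab}(h)=\mathsf{Fun}(\mathsf{next}\,g)$. Here $g$ is the $\mathsf{case}$ expression that sends $\mathsf{Ret}\,a$ to $h_a$ for $a\in\mathbb N$, and every other head to $\bot$. Put $\mathsf{test}(\zeta,h)=\mathsf{halt}(\zeta\bullet\mathsf{tab}(h))$.

Let $h^\infty$ be constantly $\mathsf{ok}$. Using $\mathsf{fix}$, define

$$G_k^\zeta=\mathsf{test}(\zeta,h^k),\qquad h^k_a=\begin{cases}\mathsf{Tick}^k\,\mathsf{ok}&a\le k,\\ \mathsf{Tick}\,G^\zeta_{k+1}&a>k.\end{cases}$$

The two trees are

$$M=\mathsf{Fun}(\mathsf{next}(\lambda\zeta.\,\mathsf{test}(\zeta,h^\infty))),\qquad N=\mathsf{Fun}(\mathsf{next}(\lambda\zeta.\,G_0^\zeta)).$$

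Both are definable, and hence insensitive.

*We show $M\simeq N$.* Fix an insensitive $\zeta$. Say that $S\subseteq\mathbb N$ *passes* if $\mathsf{test}(\zeta,h)$ converges when $h_a\Downarrow\mathsf{ok}$ for $a\in S$ and $h_a=\bot$ otherwise. By Theorem 4.1, this depends only on $S$, and it is a Scott-open property of $S$.

If $\mathbb N$ does not pass, then no set passes, and $G_0^\zeta=\bot$. If $\mathbb N$ passes, then so does some $\{0,\dots,k\}$. So $G_k^\zeta$ converges, and hence so do $G_{k-1}^\zeta,\dots,G_0^\zeta$ in turn. In both cases $G_0^\zeta\simeq\mathsf{test}(\zeta,h^\infty)$. Extensionality gives $M\simeq N$, so $M\approx WM\approx WN\approx N$.

*We show $M\not\lesssim N$.* Define two maps on trees.

- Let $p(\gamma)$ be $\mathsf{Tick}\,\mathsf{ok}$ if $\gamma=_2\mathsf{tab}(h^\infty)$, and $\bot$ otherwise.
- Let $q(\gamma)$ be $\mathsf{Tick}^{j+1+t+t'}\mathsf{ok}$ if $\gamma=\mathsf{Tick}^j\,\mathsf{Fun}(\mathsf{next}\,g)$ and both $t=|g(\mathsf{Ret}\,0)|$ and $t'=|g(\mathsf{Ret}(t+1))|$ are finite. Otherwise let $q(\gamma)=\bot$.

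The map $p$ is non-expansive because its two values are 1-equal. The map $q$ is non-expansive because, when $j+1+t+t'<n$, the numbers $j,t,t'$ are determined by the $=_n$-class of $\gamma$.

We claim that $p\lesssim q$. Let $\gamma\lesssim_n\gamma'$. There is something to prove only if $n\ge2$ and $\gamma=_2\mathsf{tab}(h^\infty)$. Then $\gamma=\mathsf{Fun}(\mathsf{next}\,g)$ with $g(\mathsf{Ret}\,a)=\mathsf{ok}$ for all $a\in\mathbb N$. Also $\gamma'\Downarrow\mathsf{Fun}(\mathsf{next}\,g')$ with $g\lesssim_1g'$. So every $g'(\mathsf{Ret}\,a)$ converges, and $q(\gamma')\Downarrow\mathsf{ok}$.

Put $\xi=\mathsf{Fun}(\mathsf{next}\,p)$ and $\zeta=\mathsf{Fun}(\mathsf{next}\,q)$, so that $\xi\lesssim\zeta$. If $M\lesssim N$, then

$$\mathsf{Tick}^2\,\mathsf{ok}=\mathsf{test}(\xi,h^\infty)\lesssim G_0^\zeta,$$

so $G_0^\zeta$ converges. But the definitions give $|G_k^\zeta|=k+3+|G_{k+1}^\zeta|$ for every $k$. This forces $|G_0^\zeta|=\infty$, a contradiction. ∎

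In particular, the two steps in the definition of $\sqsubseteq$ cannot be reduced to one.

### 5.4 Uncountable Signatures

Countability is necessary for automatic continuity. Let $I$ be uncountable. Define $F:\prod_IL1\to L1$ by letting $F(h)$ converge after $m$ ticks, where $m$ is least such that uncountably many $h_i$ converge within $m$ ticks. If there is no such $m$, let $F(h)=\bot$. Then $F$ is non-expansive, and $F(h)$ converges iff uncountably many $h_i$ do. So $F$ is insensitive, but it induces a discontinuous function.

A weaker statement survives. Sections 4.1 and 4.2 and Lemma 5.1 hold for arbitrary well-ordered index sets. Call $x$ *continuous* if $x\lesssim⟦x⟧$. Every $R\,\overline d$ and every $e^g$ is continuous.

If $f$ and $x$ are continuous, then $f\,x\lesssim⟦f⟧\cdot⟦x⟧$ and $f\,x\models⟦f⟧\cdot⟦x⟧$. So $f\,x$ is continuous with meaning $⟦f⟧\cdot⟦x⟧$. For signatures of any cardinality, equality of meanings is therefore a congruence on continuous elements, with quotient $D_s$.

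## 6 Context-Dependent Effects and Concurrency

In this section we return to countable signatures and show that $\simeq$ is compatible with running a tree. We use the most general reifiers of Stepanenko et al., which receive the continuation and may spawn threads:

$$r_i:\mathsf{Ins}_i\times\mathsf{State}\times(\mathsf{Outs}_i\to\blacktriangleright\mathsf{IT})\longrightarrow\mathsf{option}\big(\blacktriangleright\mathsf{IT}\times\mathsf{State}\times\mathsf{list}(\blacktriangleright\mathsf{IT})\big).$$

We assume that $\mathsf{State}$ is a data type, as heaps, handler stacks and metacontinuations are. Then $r_i$ is a map between data types.

### 6.1 Insensitive Reifiers

For $V=\sum_iX_{s_i}$, let $\mathsf{in}_i\,x\lesssim_n\mathsf{in}_j\,y$ mean that $n=0$, or that $i=j$ and $x\lesssim_ny$. Let $D_V$ be the disjoint union of the $D_{s_i}$, and extend $⟦-⟧$ and $\simeq$ summand by summand. A non-expansive map between data types is *insensitive* if it preserves every $\lesssim_n$.

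**Theorem 6.1.** Every insensitive $r:V\to V'$ induces a unique continuous $r^c:D_V\to D_{V'}$ with $⟦r\,v⟧=r^c⟦v⟧$ for all insensitive $v$. Every continuous map $D_V\to D_{V'}$ is induced by some insensitive $r$.

*Proof.* Since $\mathsf{in}_i\bot\lesssim\mathsf{in}_i\,x$ for all $x$, the map $r$ sends each summand into a single summand. A continuous map does the same, because each $D_{s_i}$ has a least element. Both kinds of map therefore consist of a function on tags and a family of elements of function sorts. Apply Theorem 4.1(3, 4) to each member of the family. ∎

The reifiers of Stepanenko et al. for store, `callcc`, exceptions, `shift` and `reset`, `fork`, and the generic atomic operation are all insensitive. Each chooses its output tag from discrete data, such as locations, exception names and the shape of the state. It computes the remaining components by a term of Section 5.1, so Lemma 5.1 applies.

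### 6.2 Threadpools

A *configuration* is a finite list of trees together with a state. We read the threadpool semantics as a transition system with two kinds of step.

- In a *silent step*, a thread $\mathsf{Tick}\,\beta$ becomes $\beta$.
- In an *effect step*, a thread $\mathsf{Vis}_i(x,k)$ calls $r_i$. If the result is not $\mathsf{None}$, it supplies the new thread, the new state, and the threads to append, with $\mathsf{next}$ removed.

A thread is *enabled* if it can take a step. An infinite run is *weakly fair* if every thread that is enabled from some point onwards takes infinitely many steps.

**Theorem 6.2.** Let the reifiers be insensitive, and let $c\simeq c'$ be insensitive configurations.

1. Steps preserve insensitivity, and silent steps preserve $\simeq$-classes. An effect step $c\to c_1$ is matched by silent steps of the same thread of $c'$, followed by an effect step with the same operation, ending in some $c_1'\simeq c_1$.
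2. The configurations $c$ and $c'$ can reach the same ground results, errors and failed operations in each thread.
3. The configuration $c$ has a weakly fair infinite run iff $c'$ has one.

*Proof.* (1) If $\mathsf{Tick}\,\beta$ is insensitive, then so is $\beta$, and the two have the same meaning. Suppose a thread of $c$ is $\mathsf{Vis}_i(x,k)$. Its counterpart in $c'$ has the same meaning, so it is $\mathsf{Tick}^m\,\mathsf{Vis}_i(x',k')$ with insensitive $x'\simeq x$ and $k'\simeq k$. The two results of $r_i$ are insensitive, and they have the same meaning by Theorem 6.1.

(2) Call a configuration *normal* if each thread is $\bot$ or has no leading tick. Finitely many silent steps normalize any configuration. In a normal configuration, the meaning determines the head of each thread and, by Theorem 6.1, whether its reifier fails. Now apply (1).

(3) Take a weakly fair infinite run of $c$, and normalize $c'$. Copy every effect step and every step of a thread equal to $\bot$, normalizing after each. Skip all other steps. By (1), corresponding configurations have equal meanings.

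Only finitely many steps can be skipped in a row, so the new run is infinite. Likewise, a thread that takes infinitely many steps in the old run takes infinitely many in the new one.

Any other thread is disabled infinitely often in the old run. At those points it is a value, an error or a failing operation. Its counterpart in the corresponding normal configuration is then disabled too. So the new run is weakly fair. The converse follows by symmetry. ∎

Thus, proofs of $\approx$ that use only natural-number step indices can be chained to transfer termination under all weakly fair schedulers.

## 7 Discussion and Related Work

We finish by placing the results among earlier work and stating their limits.

The closest result is Escardó's [1999] collapse of the metric model of PCF onto Scott's model. The idea that tick-insensitive maps are the continuous ones comes from there, and automatic continuity goes back to Myhill and Shepherdson [1955]. Theorem 3.1 shows that the defining clause of that collapse cannot simply be imposed at recursive types. Theorem 4.1 reaches those types through a step-indexed relation. Ehrhard [2012] proves a different collapse, from the relational model of linear logic.

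At first order, Capretta [2005] defined weak bisimilarity for the delay monad, and Altenkirch et al. [2017] identify its quotient with a free cpo under countable choice. Nowak and Rusu [2026] construct first-order interaction trees directly as domains. Stepanenko et al. compare their reifiers with the extensible domain-theoretic semantics of Cartwright and Felleisen [1994]. Theorems 4.1 and 6.1 make that comparison precise: modulo ticks, GITrees form a Scott domain of effect trees, and insensitive reifiers are the continuous ones.

Definition 3.2 transports the relation of Appel and McAllester [2001] from terms to semantic elements. Ahmed [2006] pointed out the difficulty of proving the syntactic version transitive. The weak bisimilarities of Møgelberg and Paviotti [2019], Giovannini et al. [2025] and Møgelberg [2025] are symmetric relations defined inside type theories with clocks. They differ from our one-sided relation, and we do not determine their quotients. Our transitivity statements concern the relation taken at all indices, so they are consistent with the no-go theorem of Giovannini et al.

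Several ingredients have precedents. Satisfaction of tokens follows domain theory in logical form [Abramsky 1991]. The mutual recursion between $P$ and $R$ resembles normalization by evaluation [Berger and Schwichtenberg 1991]. Maps that insert delays and are bisimilar to the identity occur as the perturbations of Giovannini et al.; here the delays are chosen to force finiteness. Theorem 5.2(4) is the counterpart of the coinduction principle of Pitts [1994].

Like weak bisimilarity of Interaction Trees, $\simeq$ keeps effects visible. It is not the contextual equivalence of a particular source language. As in Scott's model, the quotient contains parallel-or [Plotkin 1977]. Definition 2.1 does not include powerdomains, or the monotone function spaces used for recursive Kripke worlds. We also do not know whether ${\approx}\circ{\approx}$ is already transitive.
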